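# A short proof of Kostant convexity for Kac–Moody groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zellhofer and Köhl proved Kostant's nonlinear convexity theorem for split real and complex Kac–Moody groups. Their proof determines the faces of the convex hull of an infinite Weyl group orbit, studies its hyperplane sections, and then uses induction on the rank. We replace this by three short lemmas: an intermediate value argument in $\mathrm{SL}_2$, an induction on word length, and a nearest-point argument. A separate section extends the theorem to the whole Tits cone.

## 1. Introduction

Let $\mathbb K$ be $\mathbb R$ or $\mathbb C$. Fix a symmetrizable generalized Cartan matrix $(a_{ij})_{i,j\in I}$, with $I$ finite, and a free and cofree root datum for it. This consists of a lattice $\Lambda$, linearly independent simple roots $\alpha_i\in\Lambda$, and linearly independent simple coroots $\alpha_i^\vee$ in the dual lattice $\Lambda^\vee$, with $\alpha_j(\alpha_i^\vee)=a_{ij}$.

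The Weyl group $W$, with length function $\ell$, acts on $\mathfrak a=\Lambda^\vee\otimes\mathbb R$ by $s_ix=x-\alpha_i(x)\alpha_i^\vee$. Put
$$C=\{x\in\mathfrak a:\alpha_i(x)>0\text{ for all }i\}.$$
The sets $wC$ are the open chambers, and $X=W\overline C$ is the Tits cone.

Let $G$ be the associated split minimal Kac–Moody group over $\mathbb K$, with Iwasawa decomposition $G=KAU_+$ (see [DGH]). Here $K$ is the fixed group of the compact involution $\Theta$, $A=\{e^x:x\in\mathfrak a\}$, and $U_+$ is generated by the root groups $U_\alpha$ of the positive real roots. Define $H:G\to\mathfrak a$ by
$$g\in Ke^{H(g)}U_+,$$
so that $H$ is the logarithm of the Iwasawa projection.

**Theorem 1** ([ZK, Main Theorem]). *If $h$ lies in an open chamber of the Tits cone, then*
$$H(e^hK)=\operatorname{conv}(Wh).$$

**Previous work.** For semisimple Lie groups this is Kostant's theorem [Ko]. Later proofs in that setting, such as the symplectic one of Lu and Ratiu [LR], work on compact finite-dimensional manifolds. Kac and Peterson [KP] proved the linear analogue for Kac–Moody algebras.

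The proof of Theorem 1 in [ZK, §§2 and 4.1] has five stages.

1. It shows that $\operatorname{conv}(Wh)$ is closed.
2. It classifies all faces of this set and deduces its defining inequalities.
3. It verifies these inequalities for $H(e^hK)$ in highest weight modules.
4. It analyses the vertices, faces and "essential parts" of hyperplane sections of $\operatorname{conv}(Wh)$.
5. It fills each section by induction on the rank, using two Levi subgroups.

The journal version of [ZK] also assumes that the root datum is cotorsion-free. Zellhofer's thesis [Z] likewise proceeds through the face posets of orbit hulls. I know these two later versions only from their abstracts, and I know of no proof of Theorem 1 by a different route.

**What is new.** We prove Theorem 1 for all free and cofree root data, over both fields. The proof uses no classification of faces, no hyperplane sections, no Levi decompositions and no induction on the rank. It quotes no lemma of [ZK] and no earlier convexity theorem. Its only inputs are the textbook facts in §2, which [ZK] also uses.

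The key observation is that $H(gK)$ contains the segment $[x,s_ix]$ whenever it contains $x$. This holds for every $g\in G$, so it can be iterated without keeping track of unipotent components. An induction on word length then fills the convex hull.

The complete proof is in §3. Section 4 is a supplement that treats singular $h$.

**Sources of ideas.** The highest weight norm formula (2), the upper bound it gives, and the idea of reducing to rank one are classical; see [Ko]. Moving along segments $[x,sx]$, with $s$ a reflection, goes back to Hardy, Littlewood and Pólya [HLP]; see [EP] for finite reflection groups. The replacement of $w$ by the shorter of $w$ and $s_iw$, used in Lemma 2, also occurs in the study of Demazure polytopes [BJK, §4].

## 2. Standard facts

**(F1)** If $\ell(s_iw)>\ell(w)$, then $w^{-1}\alpha_i$ is a positive root [Kac, Lemma 3.11]. In that case, for $h\in\overline C$,
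$$\alpha_i(wh)\ \ge\ \min_j\alpha_j(h)\ \ge\ 0 .$$

**(F2)** For each $i$ there is a homomorphism $\varphi_i:\mathrm{SL}_2(\mathbb K)\to G$ [M, Chapter 7]. It maps the upper and lower unitriangular groups onto $U_{\alpha_i}$ and $U_{-\alpha_i}$, and it maps $\operatorname{diag}(e^r,e^{-r})$ to $e^{r\alpha_i^\vee}$. Let $K_0$ be $\mathrm{SO}(2)$ if $\mathbb K=\mathbb R$ and $\mathrm{SU}(2)$ if $\mathbb K=\mathbb C$. Then $\varphi_i(K_0)\subset K$, and the image of the rotation by $\pi/2$ conjugates $e^x$ to $e^{s_ix}$.

**(F3)** Let $\Lambda_+=\{\lambda\in\Lambda:\lambda(\alpha_i^\vee)\ge0\text{ for all }i\}$. For $\lambda\in\Lambda_+$, the group $G$ acts on the irreducible highest weight module $L(\lambda)$ of the Kac–Moody algebra $\mathfrak g$ [M, Chapter 7]. The weights lie in $\lambda-\sum_i\mathbb Z_{\ge0}\alpha_i$. The element $e^x$ acts on the weight space $L(\lambda)_\mu$ by $e^{\mu(x)}$, and $U_\alpha$ acts by exponentials of elements of $\mathfrak g_\alpha$.

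The contravariant form $\langle\cdot,\cdot\rangle$ on $L(\lambda)$ is positive definite, and distinct weight spaces are orthogonal [Kac, Theorem 11.7]. The adjoint of $g\in G$ is $\Theta(g)^{-1}$, as one checks on generators. So $K$ acts by isometries.

We record two immediate consequences. Write $x\le y$ if $y-x\in\sum_i\mathbb R_{\ge0}\alpha_i^\vee$. Extend the simple coroots to a basis of $\Lambda^\vee\otimes\mathbb Q$. Denote the dual basis by $\{\omega_i\}\cup\{\phi_j\}$, with $\omega_i$ dual to $\alpha_i^\vee$. Suitable positive multiples of the $\omega_i$ and the $\pm\phi_j$ lie in $\Lambda_+$. Hence $\Lambda_+$ spans $\mathfrak a^*$, and
$$x\le y\iff\lambda(x)\le\lambda(y)\ \text{ for all }\lambda\in\Lambda_+. \tag{1}$$

Let $v_\lambda\in L(\lambda)$ be a highest weight vector of norm one. Since $U_+$ fixes $v_\lambda$ and $K$ preserves norms,
$$\|gv_\lambda\|=e^{\lambda(H(g))}\qquad(g\in G,\ \lambda\in\Lambda_+). \tag{2}$$

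## 3. Proof of Theorem 1

Call a set $S\subset\mathfrak a$ *saturated* if $[x,s_ix]\subset S$ for all $x\in S$ and $i\in I$. A saturated set is $W$-invariant.

**Lemma 1.** *For every $g\in G$, the set $H(gK)$ is saturated.*

*Proof.* Let $x\in H(gK)$ and $i\in I$. The set $H(gK)$ depends only on $KgK$, so we may assume that $g=e^xu$ with $u\in U_+$. Write
$$x=x_0+r\alpha_i^\vee\quad\text{with }\alpha_i(x_0)=0,\qquad\text{so that}\qquad s_ix=x_0-r\alpha_i^\vee .$$
Express $u$ as a product of elements of positive root groups, and let $u'$ be obtained by deleting all factors outside $U_{\alpha_i}$. Then $e^{r\alpha_i^\vee}u'=\varphi_i(b)$ for an upper triangular matrix $b$ with eigenvalues $e^{r}$ and $e^{-r}$.

For $\lambda\in\Lambda_+$, the subspace $V=\bigoplus_{m\ge0}L(\lambda)_{\lambda-m\alpha_i}$ contains $v_\lambda$ and is stable under $\varphi_i(\mathrm{SL}_2(\mathbb K))$. The deleted factors act trivially on $V$: a positive root $\alpha\ne\alpha_i$ involves another simple root, so $\lambda-m\alpha_i+\alpha$ is not a weight. Hence $g$ acts on $V$ as $e^{\lambda(x_0)}\varphi_i(b)$. Since this holds for all $\lambda\in\Lambda_+$, formula (2) gives, for $k\in K_0$,
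$$H(g\varphi_i(k))=x_0+H(\varphi_i(bk))=x_0+\bigl(\log\|bk\varepsilon\|\bigr)\,\alpha_i^\vee .$$
Here $\varepsilon=(1,0)^T\in\mathbb K^2$, and the second equality comes from the Gram–Schmidt decomposition of $bk$.

As $k$ runs through $K_0$, the vector $k\varepsilon$ runs through the unit sphere of $\mathbb K^2$. This sphere is connected and contains eigenvectors of $b$ for $e^r$ and for $e^{-r}$. So $\log\|bk\varepsilon\|$ takes every value between $r$ and $-r$. ∎

**Lemma 2.** *Let $S$ be saturated, and let $h_1,\dots,h_m\in\overline C$ satisfy $\sum_jh_j\in S$. Then $\sum_jw_jh_j\in S$ for all $w_1,\dots,w_m\in W$. In particular, $\operatorname{conv}(Wh)\subset S$ for every $h\in S\cap\overline C$.*

*Proof.* We induct on $\sum_j\ell(w_j)$. If all $w_j=1$, there is nothing to prove. Otherwise choose $i$ such that
$$J=\{j:\ell(s_iw_j)<\ell(w_j)\}$$
is nonempty. For each $j$, let $w_j'$ be the shorter of $w_j$ and $s_iw_j$. By induction, $x=\sum_jw_j'h_j$ lies in $S$. The numbers $c_j=\alpha_i(w_j'h_j)$ are nonnegative by (F1), and
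$$\sum_jw_jh_j=x-\Bigl(\sum_{j\in J}c_j\Bigr)\alpha_i^\vee,\qquad s_ix=x-\Bigl(\sum_{j=1}^mc_j\Bigr)\alpha_i^\vee .$$
Thus $\sum_jw_jh_j\in[x,s_ix]\subset S$. For the last assertion, take $h_j=t_jh$ with $t_j\ge0$ and $\sum_jt_j=1$. ∎

**Lemma 3.** *Let $h\in C$ and $y\in\mathfrak a$. If $wy\le h$ for all $w\in W$, then $y\in\operatorname{conv}(Wh)$.*

*Proof.* Put $\delta=\min_i\alpha_i(h)>0$ and $\rho=\sum_i\omega_i$. Since $\rho(s_iwh)=\rho(wh)-\alpha_i(wh)$, fact (F1) and induction on length give
$$\rho(wh)\le\rho(h)-\delta\,\ell(w)\qquad(w\in W). \tag{3}$$

Fix any Euclidean inner product on $\mathfrak a$. Choose a positive integer $m$ such that $\rho>\rho(h)-\delta m$ on the closed ball with centre $y$ and radius $|h-y|$. Let $x$ be the point nearest to $y$ in the polytope
$$P=\operatorname{conv}\{wh:\ell(w)\le m\}.$$
Then $x$ lies in that ball, because $h\in P$. Moreover, the linear function $f(z)=(y-x)\cdot z$ attains its maximum on $P$ at $x$.

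Write $x$ as a convex combination, with positive coefficients, of points $wh$ with $\ell(w)\le m$. All of these points satisfy $f(wh)=f(x)$, and at least one satisfies $\rho(wh)\ge\rho(x)>\rho(h)-\delta m$. Fix such a $w$. By (3), $\ell(w)<m$. So $P$ contains
$$ws_ih=wh-\alpha_i(h)\,w\alpha_i^\vee$$
for every $i$, and maximality of $f(wh)$ gives $f(w\alpha_i^\vee)\ge0$.

Since $w^{-1}y\le h$, the vector $wh-y$ is a nonnegative combination of the $w\alpha_i^\vee$. Therefore $f(y)\le f(wh)=f(x)$, which says that $|y-x|^2\le0$. Hence $y=x\in P$. ∎

*Proof of Theorem 1.* By (F2), $Ke^{wh}K=Ke^hK$ for all $w\in W$, so we may assume that $h\in C$. We show that
$$\operatorname{conv}(Wh)\ \subset\ H(e^hK)\ \subset\ \{y\in\mathfrak a: wy\le h\text{ for all }w\in W\}\ \subset\ \operatorname{conv}(Wh).$$

The set $H(e^hK)$ contains $h$ and is saturated by Lemma 1. So Lemma 2 gives the first inclusion.

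For $\lambda\in\Lambda_+$, the element $e^h$ acts on the mutually orthogonal weight spaces of $L(\lambda)$ by the scalars $e^{\mu(h)}\le e^{\lambda(h)}$. Hence $\|e^hkv_\lambda\|\le e^{\lambda(h)}$ for all $k\in K$. By (1) and (2), every $y\in H(e^hK)$ satisfies $y\le h$. Since $H(e^hK)$ is saturated, it is $W$-invariant, and the second inclusion follows.

The third inclusion is Lemma 3. ∎

The closedness of $\operatorname{conv}(Wh)$ and its description by inequalities follow as by-products.

## 4. Supplement: the whole Tits cone

This section is not needed for Theorem 1. The case of singular $h$ is left open in [ZK, §4.3]. I make no claim of priority over the thesis [Z] for the following statement.

**Theorem 2.** *The equality $H(e^hK)=\operatorname{conv}(Wh)$ holds for all $h\in X\cup(-X)$.*

Regularity of $h$ was used only in Lemma 3. We replace that lemma by writing $H(e^hk)$ as an average of linear projections. The derivative formula behind this is classical for Lie groups [DKV]. We need two more standard facts.

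**(F4)** For $g\in G$ and $\xi\in\mathfrak g$, the element $\operatorname{Ad}(g)\xi$ acts on $L(\lambda)$ as $g\xi g^{-1}$. There is an $\operatorname{Ad}(G)$-invariant symmetric bilinear form $(\cdot\,|\,\cdot)$ on $\mathfrak g$ for which $\mathfrak a$ is orthogonal to all root spaces. It identifies $\mathfrak a$ with $\mathfrak a^*$, $W$-equivariantly, and under this identification $\alpha_i^\vee$ is a positive multiple of $\alpha_i$ [Kac, Chapters 2 and 3]. (Our $\mathfrak g$ is the direct sum of Kac's algebra and a central subalgebra, on which any nondegenerate real symmetric form will do.)

**(F5)** Every weight $\mu$ of $L(\lambda)$ lies in $\operatorname{conv}(W\lambda)$ [Kac, Proposition 11.3]. Indeed, if $\mu\ne\lambda$, then some $\mu+\alpha_i$ is a weight, and $\mu\in[\mu',s_i\mu']$ for the top weight $\mu'$ of that $\alpha_i$-string. Now induct on the height of $\lambda-\mu$.

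*Proof of Theorem 2.* We may assume that $h\in\pm\overline C$. The negative of a saturated set is saturated, so Lemmas 1 and 2 give $\operatorname{conv}(Wh)\subset H(e^hK)$ for both signs. It remains to prove the reverse inclusion.

For $k\in K$ and $x\in\mathfrak a$, let $M_kx$ be the Cartan component of $\operatorname{Ad}(k^{-1})x$ in the root space decomposition. For $\lambda\in\Lambda_+$,
$$\lambda(M_kx)=\langle xkv_\lambda,kv_\lambda\rangle=\sum_\mu p_\mu(k)\,\mu(x), \tag{4}$$
where $p_\mu(k)$ is the squared norm of the weight-$\mu$ component of $kv_\lambda$. The sum is finite, and $\sum_\mu p_\mu(k)=1$. Since (4) is real for all $\lambda\in\Lambda_+$, we have $M_kx\in\mathfrak a$.

We first show that
$$M_kh\in\operatorname{conv}(Wh)\qquad(k\in K), \tag{5}$$
which is one inclusion of the linear theorem of [KP]. By linearity we may take $h\in\overline C$ here. Identify $\mathfrak a$ with $\mathfrak a^*$. Invariance of the form gives $(M_k\lambda\,|\,x)=(\lambda\,|\,M_{k^{-1}}x)$. So (4) and (F5) give
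$$M_k\lambda=\sum_\mu p_\mu(k^{-1})\,\mu\in\operatorname{conv}(W\lambda)\qquad(\lambda\in\Lambda_+).$$
The element $h$ is a nonnegative combination of the $\omega_i$ and the $\pm\phi_j$, hence of elements of $\Lambda_+\subset\overline C$. Therefore $M_kh=\sum_jw_jh_j$ for some $w_j\in W$ and $h_j\in\overline C$ with $\sum_jh_j=h$. Lemma 2, applied to the saturated set $\operatorname{conv}(Wh)$, proves (5).

Now fix $k\in K$, and let $k_t$ be the $K$-component of $e^{th}k$. Then $k_tv_\lambda=e^{th}kv_\lambda/\|e^{th}kv_\lambda\|$. By (2),
$$\lambda(H(e^{th}k))=\tfrac12\log\sum_\mu p_\mu(k)\,e^{2t\mu(h)} .$$
This is a smooth function of $t$, with derivative $\langle hk_tv_\lambda,k_tv_\lambda\rangle=\lambda(M_{k_t}h)$. Since $\Lambda_+$ spans $\mathfrak a^*$ and $H(k)=0$, the curve $t\mapsto M_{k_t}h$ is continuous and
$$H(e^hk)=\int_0^1M_{k_t}h\,dt .$$
The convex hull of the compact set $\{M_{k_t}h:0\le t\le1\}$ is compact, so it contains this integral. By (5), that hull lies in $\operatorname{conv}(Wh)$. ∎
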